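\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Theorem*}{Theorem}
\newtheorem*{Proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bv}{\boldsymbol v}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On Artin's Conjecture: A Short Proof for Pairs of Additive Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of Kaesberg's theorem that two additive forms of degree $k=p^\tau(p-1)$ in $s>2k^2$ variables have a common non-trivial $p$-adic zero when $p\ge5$ and $\tau\ge1$. The argument also yields $2$-adic zeros for $k=3\cdot2^\tau$ with $\tau\ge2$ and for $k=2^\tau$ with $\tau\ge9$.
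\end{abstract}
\maketitle

\section{Introduction}

Consider two additive forms
\begin{align}\label{forms}
f=\sum_{i=1}^s a_ix_i^k,\qquad g=\sum_{i=1}^s b_ix_i^k
\end{align}
with integer coefficients. Artin's conjecture predicts that they have a common non-trivial zero in every field $\Q_p$ as soon as $s>2k^2$.

For odd $k$ this was confirmed by Davenport and Lewis~\cite{DL}. Br\"udern and Godinho~\cite{BG} dealt with even $k$, apart from the prime $2$ when $k=3\cdot2^\tau$ and the prime $p$ when $k=p^\tau(p-1)$, where $\tau\ge1$. Among these exceptions, $k=2$ is covered by a theorem of Dem'yanov~\cite{Dem}, and $k=2^\tau$ with $\tau\ge16$ was settled by Kr\"anzlein~\cite{Kr}. The degree $6$ is due to Godinho, Knapp and Rodrigues~\cite{GKR}, and the degrees $2\cdot3^\tau$ with $\tau\ge2$ to Godinho and Ventura~\cite{GV}.

For $p\ge5$ and $k=p^\tau(p-1)$, Godinho and de Souza Neto~\cite{GSN} and Vargas~\cite{Va} found zeros under the stronger hypothesis $s>2\frac{p}{p-1}k^2-2k$ in various ranges of $p$ and $\tau$. The conjectured bound was reached by Kaesberg~\cite{Ka}, whose result is proved anew in this paper.

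\begin{Theorem*}
Suppose that $k=p^\tau(p-1)$ with a prime $p\ge5$ and $\tau\ge1$, and that $s>2k^2$. Then any two forms \eqref{forms} with integer coefficients have a common non-trivial zero in $\Q_p^s$.
\end{Theorem*}

With the results quoted above, this gives the conjecture for pairs at all odd primes. A few more lines give the following by-product.

\begin{Proposition*}
Suppose that $k=3\cdot2^\tau$ with $\tau\ge2$ or $k=2^\tau$ with $\tau\ge9$, and that $s>2k^2$. Then any two forms \eqref{forms} with integer coefficients have a common non-trivial zero in $\Q_2^s$.
\end{Proposition*}

The cases of the proposition with $\tau\le15$ are listed as open in~\cite{Ka} and appear to be new. What remains of the conjecture for pairs is the prime $2$ in the degrees $2^\tau$ with $2\le\tau\le8$.

The proof in~\cite{Ka} solves the congruences $f\equiv g\equiv0$ modulo $p^{\tau+1}$ one power of $p$ at a time, by contracting variables, and this leads to a long analysis of cases. No contractions are used here. Instead, the coefficient vectors are viewed in the group $G=(\Z/p^{\tau+1}\Z)^2$, and it is shown that their subsums fill $G$ even after a basis has been removed.

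Section~\ref{norm} contains the normalisation and the lifting argument of Davenport and Lewis~\cite{DL}, with their inequalities extended to all subgroups of $G$. Section~\ref{comb} proves two facts about subsums. The first is a familiar consequence of Kneser's theorem~\cite{Kn}. The second combines Olson's group ring argument~\cite{Ol} with the stabiliser of a non-zero product, an idea known from the study of additive bases; see Peng~\cite{Pe} and Gao, Han, Qian, Qu and Zhang~\cite{GHQQZ}. The new step is Section~\ref{strategy}, where these facts are used to show that a pair without a zero has few coefficient vectors outside some subgroup of large index. This leads to a contradiction for $\tau=1$ in Section~\ref{tau1} and for $\tau\ge2$ in Section~\ref{tau2}. The proposition is deduced in Section~\ref{two}. None of the proofs relies on the cited papers.

\section{$p$-Normalisation}\label{norm}

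Until the end of Section~\ref{strategy}, $p$ is any prime and $k\ge3$ is any integer. Put $\tau=\ord_pk$ and
\begin{align*}
q=\begin{cases}p^{\tau+1}&\text{if $p$ is odd},\\ 2^{\tau+2}&\text{if $p=2$},\end{cases}
\qquad\qquad G=\Z_p^2/q\Z_p^2.
\end{align*}
Then $q$ divides $p^k$, and each $u\in1+q\Z_p$ has a $k$-th root in $\Z_p^\times$, namely $\exp(k^{-1}\log u)$.

From now on the coefficients in \eqref{forms} may lie in $\Z_p$. Write $\bv_i=\binom{a_i}{b_i}$, so that $f=g=0$ becomes $\sum_ix_i^k\bv_i=0$, and set
\begin{align*}
\vartheta=\prod_{1\le i<j\le s}\det(\bv_i,\bv_j).
\end{align*}
Replacing each $\bv_i$ by $p^{k\nu_i}M\bv_i$, where $\nu_i\in\Z$ and $M\in\mathrm{GL}_2(\Q_p)$, has no effect on the existence of a non-trivial zero. Pairs related in this way are called \emph{$p$-equivalent}.

\begin{Definition}
A pair over $\Z_p$ with $\vartheta\ne0$ is \emph{$p$-normalised} if no $p$-equivalent pair over $\Z_p$ has a smaller value of $\ord_p\vartheta$.
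\end{Definition}

\begin{Lemma}\label{reduce}
If all $p$-normalised pairs of degree $k$ in $s$ variables have a non-trivial $p$-adic zero, then so do all pairs over $\Z_p$ of degree $k$ in $s$ variables.
\end{Lemma}

\begin{proof}
A pair with $\vartheta\ne0$ is $p$-equivalent to a $p$-normalised one, so by homogeneity it has a zero in the compact set $\Z_p^s\setminus p\Z_p^s$. As $\vartheta$ is a non-zero polynomial in the coefficients, an arbitrary pair is a limit of pairs with $\vartheta\ne0$. A subsequence of their zeros converges to a non-trivial zero of the limit.
\end{proof}

Let $w_i$ be the image of $\bv_i$ in $G$. For a subgroup $H$ of $G$, let $n(H)$ be the number of indices $i$ with $w_i\notin H$. For particular subgroups, the next estimate is contained in~\cite[Lemmata 9 and 10]{DL}.

\begin{Lemma}\label{spread}
Let a $p$-normalised pair in $s>2k^2$ variables be given, and let $H$ be a subgroup of index $p^d>1$ in $G$. Then $n(H)\ge dk+1$.
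\end{Lemma}

\begin{proof}
The preimage of $H$ in $\Z_p^2$ is a lattice $M\Z_p^2$ with $\ord_p\det M=d$. Multiply the $n(H)$ vectors $\bv_i$ outside this lattice by $p^k$. This moves them into the lattice, because $q\mid p^k$. Applying $M^{-1}$ to all $s$ vectors now produces a $p$-equivalent pair over $\Z_p$. In the process $\ord_p\vartheta$ changes by
\begin{align*}
(s-1)k\,n(H)-\binom s2d.
\end{align*}
This is non-negative by minimality, whence $n(H)\ge ds/(2k)>dk$.
\end{proof}

\begin{Definition}
For a finite family $(w_i)_{i\in I}$ in an abelian group, the set of \emph{subsums} is
\begin{align*}
\Sigma(I)=\Bigl\{\sum_{j\in J}w_j : J\subseteq I\Bigr\},
\end{align*}
the empty sum being included. For a subgroup $H$, the number of $i\in I$ with $w_i\notin H$ is denoted by $n_I(H)$.
\end{Definition}

Note that $\Sigma(I\cup I')=\Sigma(I)+\Sigma(I')$ for disjoint $I$ and $I'$. Throughout, put $S=\{3,\dots,s\}$.

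\begin{Lemma}\label{lift}
If $\bv_1,\bv_2$ is a basis of $\Z_p^2$ and $\Sigma(S)=G$, then the pair has a non-trivial $p$-adic zero.
\end{Lemma}

\begin{proof}
Choose $J\subseteq S$ with $\sum_{j\in J}w_j=-w_1-w_2$. Then $\sum_{j\in J}\bv_j=-u_1\bv_1-u_2\bv_2$ with $u_1,u_2\in1+q\Z_p$. Let $x_1,x_2$ be $k$-th roots of $u_1,u_2$, and put $x_j=1$ for $j\in J$ and $x_j=0$ for $j\in S\setminus J$.
\end{proof}

\section{Combinatorial Results}\label{comb}

The first lemma of this section will be applied to small subgroups and quotients of $G$, the second to $G$ itself.

\begin{Lemma}\label{small}
Let $(w_i)_{i\in I}$ be a finite family in a finite abelian group $Q$. If $n_I(K)\ge[Q:K]-1$ for every proper subgroup $K$ of $Q$, then $\Sigma(I)=Q$.
\end{Lemma}

\begin{proof}
Let $I=\{1,\dots,t\}$ and $K=\{h\in Q:\Sigma(I)+h=\Sigma(I)\}$. The sets $\Sigma_j=\Sigma(\{1,\dots,j\})+K$ are unions of cosets of $K$, and
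\begin{align*}
\Sigma_0=K,\qquad \Sigma_j=\Sigma_{j-1}\cup(\Sigma_{j-1}+w_j),\qquad \Sigma_t=\Sigma(I).
\end{align*}
If $\Sigma_j=\Sigma_{j-1}$, then translation by $w_j$ preserves $\Sigma_{j-1}$, hence all later sets, and so $w_j\in K$. Thus every $j$ with $w_j\notin K$ adds a coset, and $\Sigma(I)$ contains at least $1+n_I(K)\ge[Q:K]$ cosets of $K$.
\end{proof}

\begin{Lemma}\label{coset}
For every finite family $(w_i)_{i\in I}$ in $G$ there is a subgroup $H$ of $G$ such that $\Sigma(I)$ contains a coset of $H$ and $n_I(H)\le2q-3$.
\end{Lemma}

\begin{proof}
Work in the group ring $\F_p[G]$, with basis $X^w$ $(w\in G)$. Each element $1-X^w$ lies in the ideal generated by $y=1-X^{(1,0)}$ and $z=1-X^{(0,1)}$. Since $q$ is a power of $p$, one has $y^q=z^q=0$. Therefore any product of $2q-1$ elements of the form $1-X^w$ is zero.

Choose a maximal subset $A\subseteq I$, possibly empty, for which
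\begin{align*}
\Pi=\prod_{i\in A}(1-X^{w_i})\ne0,
\end{align*}
and let $H$ be the subgroup of all $h\in G$ with $X^h\Pi=\Pi$. The support of $\Pi$ is a non-empty union of cosets of $H$, and expanding the product shows that it lies in $\Sigma(I)$.

If $H=G$, then $n_I(H)=0$. Otherwise $(1-X^w)\Pi\ne0$ for some $w\in G$, so that $|A|+1\le2q-2$. The maximality of $A$ gives $w_i\in H$ for all $i\in I\setminus A$, and hence $n_I(H)\le|A|\le2q-3$.
\end{proof}

\section{Strategy}\label{strategy}

\begin{Definition}
A $p$-normalised pair in $s>2k^2$ variables is \emph{critical} if $\bv_1,\bv_2$ is a basis of $\Z_p^2$ and $\Sigma(S)\ne G$.
\end{Definition}

By Lemma~\ref{spread} with $d=1$, the vectors $\bv_i$ of a $p$-normalised pair in $s>2k^2$ variables span $\F_p^2$ modulo $p$. After renumbering, $\bv_1,\bv_2$ is therefore a basis of $\Z_p^2$. In view of Lemmata~\ref{reduce} and~\ref{lift}, the theorem and the proposition will follow once it is shown that critical pairs do not exist for the relevant $p$ and $k$.

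The idea is to keep a few variables in reserve and to apply Lemma~\ref{coset} to the others. If the resulting subgroup has small index, then the reserve can shift the coset found there to every other coset.

\begin{Lemma}\label{main}
Let a critical pair and an integer $m$ with $2\le m\le k$ be given. Then there are a subgroup $H$ of $G$ and a set $R\subseteq S$ such that $w_i\in H$ for all $i\in R$, and
\begin{align*}
[G:H]>m,\qquad n(H)\le s-|R|\le2q+2m-3.
\end{align*}
\end{Lemma}

\begin{proof}
Each element of $G\setminus pG$ lies in exactly one subgroup of index $p$. Following~\cite{BG}, call this subgroup its colour. If some colour $C$ occurs at least $m-1$ times among the $w_i$ with $i\in S$, let $B$ consist of $m-1$ of these indices and of $m-1$ indices $i\in S$ with $w_i\notin C$. Otherwise let $B$ consist of any $2m-2$ indices $i\in S$ with $w_i\notin pG$. The choice is possible because Lemma~\ref{spread} gives $n_S(C)\ge k-1$ and $n_S(pG)\ge2k-1$.

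In either case the $2m-2$ terms $w_i$ with $i\in B$ lie outside $pG$, and at most $m-1$ of them share a colour. Every proper subgroup of $G$ lies in one of index $p$, so
\begin{align}\label{reserve}
n_B(K)\ge m-1\qquad\text{for all proper subgroups $K$ of $G$.}
\end{align}

Let $H$ be the subgroup which Lemma~\ref{coset} provides for $I=S\setminus B$, and put $R=\{i\in S\setminus B:w_i\in H\}$. Then
\begin{align*}
n(H)\le s-|R|\le2+(2m-2)+(2q-3)=2q+2m-3.
\end{align*}
Suppose that $[G:H]\le m$. By \eqref{reserve} and Lemma~\ref{small} with $Q=G/H$, the set $\Sigma(B)$ meets every coset of $H$. As $\Sigma(S\setminus B)$ contains a whole coset of $H$, it follows that $\Sigma(S)=\Sigma(B)+\Sigma(S\setminus B)=G$. This is impossible for a critical pair.
\end{proof}

\section{Pairs of Forms with $\tau=1$}\label{tau1}

\begin{Lemma}\label{case1}
There is no critical pair if $p\ge5$ and $k=p(p-1)$.
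\end{Lemma}

\begin{proof}
Given a critical pair, take $H$ and $R$ from Lemma~\ref{main} with $m=p$. Since $q=p^2$ and $p\ge5$, one has
\begin{align}\label{loss}
n(H)\le s-|R|\le2p^2+2p-3<3k.
\end{align}
The index of $H$ exceeds $p$, and by Lemma~\ref{spread} it is less than $p^3$. Thus $G/H$ and $H$ both have order $p^2$. It will be shown that Lemma~\ref{small} applies to each of them.

A proper subgroup $K$ of $H$ has index $p^3$ or $p^4$ in $G$. By Lemma~\ref{spread} and \eqref{loss},
\begin{align*}
n_R(K)&\ge3k+1-(2p^2+2p-3)=(p-1)(p-4)\ge p-1&&\text{if }[H:K]=p,\\
n_R(K)&\ge4k+1-(2p^2+2p-3)=(p-1)(2p-4)\ge p^2-1&&\text{if }[H:K]=p^2.
\end{align*}
Hence $\Sigma(R)=H$.

A proper subgroup $K$ of $G$ which contains $H$ has index $p^d$ with $d\in\{1,2\}$, and it contains $w_i$ for all $i\in R$. By Lemma~\ref{spread},
\begin{align*}
n_{S\setminus R}(K)\ge n(K)-2\ge dk-1\ge p^d-1.
\end{align*}
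Hence $\Sigma(S\setminus R)$ meets every coset of $H$. Altogether $\Sigma(S)=\Sigma(R)+\Sigma(S\setminus R)=G$, a contradiction.
\end{proof}

\section{Pairs of Forms with $\tau\ge2$}\label{tau2}

\begin{Lemma}\label{case2}
There is no critical pair if $p\ge5$ and $k=p^\tau(p-1)$ with $\tau\ge2$.
\end{Lemma}

\begin{proof}
For a critical pair, Lemma~\ref{main} with $m=p^2$ would yield a subgroup $H$ of index at least $p^3$ with
\begin{align*}
n(H)\le2p^{\tau+1}+2p^2-3<2p^\tau(p+1)\le3p^\tau(p-1)=3k.
\end{align*}
This contradicts Lemma~\ref{spread}.
\end{proof}

Lemmata~\ref{case1} and~\ref{case2} establish the theorem.

\section{Pairs of Forms with $p=2$}\label{two}

\begin{Lemma}\label{case3}
There is no critical pair if $p=2$ and either $k=3\cdot2^\tau$ with $\tau\ge2$ or $k=2^\tau$ with $\tau\ge9$.
\end{Lemma}

\begin{proof}
Suppose that a critical pair exists. In the first case $q=4k/3$ and $k\ge12$, and Lemma~\ref{main} with $m=2^3$ yields a subgroup $H$ of index at least $2^4$ with $n(H)\le8k/3+13<4k$. In the second case $q=4k$ and $k\ge512$, and $m=2^8$ yields a subgroup $H$ of index at least $2^9$ with $n(H)\le8k+509<9k$. Both conclusions contradict Lemma~\ref{spread}.
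\end{proof}

This establishes the proposition.

\begin{thebibliography}{99}

\bibitem{BG} J. Br\"udern and H. Godinho, \emph{On Artin's conjecture, II: Pairs of additive forms}, Proc. London Math. Soc. (3) \textbf{84} (2002), 513--538.

\bibitem{DL} H. Davenport and D. J. Lewis, \emph{Two additive equations}, Number Theory, Proc. Sympos. Pure Math. \textbf{12}, Amer. Math. Soc., Providence, 1969, 74--98.

\bibitem{Dem} V. B. Dem'yanov, \emph{Pairs of quadratic forms over a complete field with discrete norm with a finite field of residue classes}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{20} (1956), 307--324.

\bibitem{GHQQZ} W. Gao, D. Han, G. Qian, Y. Qu and H. Zhang, \emph{On additive bases II}, Acta Arith. \textbf{168} (2015), 247--267.

\bibitem{GKR} H. Godinho, M. P. Knapp and P. H. A. Rodrigues, \emph{Pairs of additive sextic forms}, J. Number Theory \textbf{133} (2013), 176--194.

\bibitem{GSN} H. Godinho and T. C. de Souza Neto, \emph{Pairs of additive forms of degree $p^\tau(p-1)$}, Funct. Approx. Comment. Math. \textbf{48} (2013), 197--211.

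\bibitem{GV} H. Godinho and L. Ventura, \emph{Pairs of diagonal forms of degree $3^\tau\cdot2$ and Artin's conjecture}, J. Number Theory \textbf{177} (2017), 211--247.

\bibitem{Ka} M. S. Kaesberg, \emph{On Artin's conjecture: Pairs of additive forms}, arXiv:2011.08732 (2020).

\bibitem{Kn} M. Kneser, \emph{Absch\"atzung der asymptotischen Dichte von Summenmengen}, Math. Z. \textbf{58} (1953), 459--484.

\bibitem{Kr} C. Kr\"anzlein, \emph{Paare additiver Formen vom Grad $2^n$}, Dissertation, Universit\"at Stuttgart, 2009.

\bibitem{Ol} J. E. Olson, \emph{A combinatorial problem on finite abelian groups, I}, J. Number Theory \textbf{1} (1969), 8--10.

\bibitem{Pe} C. Peng, \emph{Addition theorems in elementary abelian groups, I}, J. Number Theory \textbf{27} (1987), 46--57.

\bibitem{Va} J. C. C. Vargas, \emph{On Artin's conjecture for pairs of diagonal forms}, arXiv:2009.13024 (2020).

\end{thebibliography}

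\end{document}
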